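\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\Skein}{\mathcal{S}}
\newcommand{\FK}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lev}{\overleftarrow{\operatorname{ev}}}
\newcommand{\rev}{\overrightarrow{\operatorname{ev}}}
\newcommand{\lcoev}{\overleftarrow{\operatorname{coev}}}
\newcommand{\rcoev}{\overrightarrow{\operatorname{coev}}}

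\begin{document}

\title{Cutting Admissible Skeins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costantino, Geer and
Patureau-Mirand identifying the linear forms on the admissible skein
modules of the disk and the sphere with one-sided and two-sided
m-traces. Graphs are cut along curves chosen so that any two cuts are
disjoint from a third. The proof uses only the planar graphical
calculus and general position.
\end{abstract}

\maketitle

\section*{Introduction}
A trace in a pivotal category is drawn by closing up a diagram, and a
skein module is the space in which closed diagrams take their values.
In a non-semisimple category the usual trace often vanishes on the
objects of interest, and one works instead with an m-trace on an ideal
$\ideal$, see \cite{GKP,GPV}. The corresponding skein theory is that
of the admissible skein modules $\Skein_\ideal(\Sigma)$ of Costantino,
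Geer and Patureau-Mirand \cite{CGP}. Their main theorem
\cite[Theorem~3.1]{CGP}, which also appears as
\cite[Theorem~2.4]{CGPV}, says that $\Skein_\ideal(D^2)^*$ is the
space of right (or of left) m-traces on $\ideal$ and that
$\Skein_\ideal(S^2)^*$ is the space of m-traces. Reutter and Walker
announced a related result, see the references in \cite{CGP,RST}.

The difficulty is to show that an m-trace gives a well defined number
on each graph. In \cite{CGP} the graph is cut along a path from the
boundary of the disk to an interior point. Disjoint paths are compared
by an ambidexterity identity from \cite{GPV}, and general paths by an
induction on their number of intersections. The sphere is then reduced
to the disk. Runkel, Schweigert and Tham \cite[Section~5.2]{RST} give
a second proof, based on their excision theorem and the skein module
of the annulus. A twisted version, set in a theory of string nets on
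foliated surfaces, is due to Ha\"ioun, Stewart and Sytilidis
\cite[Proposition~6.7]{HSS}.

The purpose of this paper is to prove the full theorem
(Theorem~\ref{T:main}) without this induction, the ambidexterity
identity or excision. We choose the cuts so that \emph{any two are
disjoint from a third}, and so that disjoint cuts are compared directly
by the axioms of an m-trace. In the plane we cut all the way across,
along a curve $y=\vp(x)$. The two halves give morphisms
$a:\unit\to P$ and $b:P\to\unit$ with $P\in\ideal$, and we take
$\mt_P(ab)$. Given two such cuts, a third passes below both or above
both, and cyclicity alone shows that the values agree
(Lemma~\ref{L:plane}). In the sphere we cut along an arc. Two disjoint
arcs are the two ends of a longer one, and the two partial trace
properties show that the values agree (Lemma~\ref{L:sphere}).

Several ingredients come from earlier work. The map from linear forms
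to m-traces and the use of cutting arcs are those of \cite{CGP}. The
pairing $\mt_P(ab)$ is familiar, see for example \cite{CGPV}, and
M\"uller and Woike \cite{MW} relate it to the skeins of the $3$-sphere
by excision. The linear form in \cite{HSS} is also obtained from
cyclicity. Algebraic forerunners of our comparison of disjoint cuts
are in \cite[Lemmas~3 and~4]{GPV}, and Lemma~\ref{L:sphere} is a
streamlined form of the invariance argument for spherical graphs in
that paper. Proving isotopy invariance by local constancy goes back to
Joyal and Street \cite{JS}. What we add is the reduction to disjoint
cuts in a single step, which makes these ingredients suffice.

Section~\ref{S:prelim} contains definitions and standard facts.
Sections~\ref{S:cuts} and~\ref{S:main} contain the whole proof.

\section{Preliminaries}\label{S:prelim}

\subsection{Pivotal categories and ideals}
Fix a field $\FK$ and an essentially small strict pivotal
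$\FK$--category $\cat$. Thus $\cat$ is $\FK$-linear monoidal with
finite dimensional hom-spaces and $\End_\cat(\unit)=\FK$, and it has
left and right dualities
\[
\lcoev_V:\unit\to V\otimes V^*,\quad \lev_V:V^*\otimes V\to\unit,\quad
\rcoev_V:\unit\to V^*\otimes V,\quad \rev_V:V\otimes V^*\to\unit
\]
which induce the same monoidal dual functor. Fix also an \emph{ideal}
$\ideal$: a full subcategory stable under retracts and under tensoring
on either side by objects of $\cat$. If $V\in\ideal$ then
$V^*\in\ideal$, because the zigzag identity makes $V^*$ a retract of
$V^*\otimes V\otimes V^*$.

\subsection{M-traces}
For $f\in\End_\cat(V\otimes W)$ and $g\in\End_\cat(W\otimes V)$ put
\[
\ptr_R^W(f)=(\Id_V\otimes\rev_W)(f\otimes\Id_{W^*})(\Id_V\otimes\lcoev_W),
\quad
\ptr_L^W(g)=(\lev_W\otimes\Id_V)(\Id_{W^*}\otimes g)(\rcoev_W\otimes\Id_V).
\]
Consider the following conditions on a family of linear maps
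$\mt=\{\mt_V:\End_\cat(V)\to\FK\}_{V\in\ideal}$, where
$U,V\in\ideal$ and $W\in\cat$.
\begin{description}
\item[Cyclicity] $\mt_V(gf)=\mt_U(fg)$ for all $f:V\to U$ and $g:U\to V$.
\item[Right partial trace property]
$\mt_{V\otimes W}=\mt_V\circ\ptr_R^W$.
\item[Left partial trace property]
$\mt_{W\otimes V}=\mt_V\circ\ptr_L^W$.
\end{description}
A cyclic family with the right (resp.\ left) property is a \emph{right}
(resp.\ \emph{left}) \emph{m-trace}. A cyclic family with both is an
\emph{m-trace}. We often omit the subscript of $\mt$.

\subsection{Evaluation of colored graphs}
By a \emph{graph} we mean a $\cat$--colored ribbon graph in an oriented
surface. As in \cite[Section~2.1]{RST}, we represent it by its core.
The edges are then smooth oriented arcs or circles colored by objects.
Each coupon is shrunk to a vertex, which remembers its morphism and
which half-edges form its bottom and its top. Thickening the core
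recovers the ribbon graph up to isotopy.

A \emph{box} is a square embedded with its orientation. A graph $G$ in
a box meets the boundary transversally, and only in the bottom and the
top. There it determines two \emph{words} $w,w'$, that is, sequences of
pairs $(V,\pm)$, and we write $G:w\to w'$. Let $F(w)$ be the tensor
product of the letters of $w$, where $(V,+)$ counts as $V$ and $(V,-)$
as $V^*$. Call $w$ \emph{admissible} if one of its colors lies in
$\ideal$. In that case $F(w)\in\ideal$.

The graphical calculus assigns to $G$ a morphism $F(G):F(w)\to F(w')$.
We use three standard properties, none of which involves ideals or
m-traces; see \cite{JS} and \cite[Chapter~2]{TV}.
\begin{enumerate}
\item[(F1)] $F$ is invariant under isotopy. It sends stacking to
composition, juxtaposition to tensor product, a coupon to its color,
and cups and caps to the duality morphisms. It does not depend on the
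parametrization of the box, since two parametrizations with the same
four sides are isotopic.
\item[(F2)] If $G:ww'\to ww'$, then closing the strands of $w'$ on the
right gives a graph with value $\ptr_R^{F(w')}F(G)$. Closing the
strands of $w$ on the left gives the value $\ptr_L^{F(w)}F(G)$.
\item[(F3)] If graphs $G_i$ agree outside a smaller box $B$ and
$\sum_ia_iF(G_i\cap B)=0$, then $\sum_ia_iF(G_i)=0$.
\end{enumerate}
Property (F3) follows from (F1). Indeed, an ambient isotopy turns $B$
into an upright square and puts $G_i$ in the form
$H'\circ(L\otimes(G_i\cap B)\otimes R)\circ H$, with $H,H',L,R$
independent of $i$.

For $G:w\to w$, let $\cl_R(G)$ and $\cl_L(G)$ be the graphs in $\R^2$
obtained by closing all strands on the right and on the left. They are
isotopic in $S^2=\R^2\cup\{\infty\}$. For either closure, sliding $H$
along the closing strands gives an isotopy
\begin{equation}\label{E:slide}
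\cl(G\circ H)\simeq\cl(H\circ G)
\qquad\text{for } H:w\to w',\ G:w'\to w,
\end{equation}
where $w$ or $w'$ may be empty.

\subsection{Admissible skein modules}
Let $\Sigma$ be $D^2$ or $S^2$. Graphs and boxes in $\Sigma$ lie in its
interior, and we identify the interior of $D^2$ with $\R^2$. A graph
in $\Sigma$ is \emph{admissible} if it has an $\ideal$--colored edge.

\begin{definition}[\cite{CGP}]
The vector space $\Skein_\ideal(\Sigma)$ is spanned by the isotopy
classes of admissible graphs, subject to the following
\emph{$\ideal$--skein relations}. One has $\sum_ia_i[\Gamma_i]=0$
whenever the $\Gamma_i$ are transverse to a box $B$, agree outside $B$,
have a point of an $\ideal$--colored edge outside $B$, and satisfy
$\sum_ia_iF(\Gamma_i\cap B)=0$.
\end{definition}

\section{Cuts of admissible graphs}\label{S:cuts}
Let $\Gamma$ be an admissible graph. A curve is in \emph{general
position} if it avoids the vertices of $\Gamma$, is transverse to the
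edges, and has no endpoint on $\Gamma$. We define cuts separately in
the plane and in the sphere. In both cases a cut $\gamma$ produces an
admissible word $w_\gamma$ and a graph
$\Gamma_\gamma:w_\gamma\to w_\gamma$ such that
\begin{equation}\label{E:reglue}
\Gamma\simeq\cl_R(\Gamma_\gamma)\simeq\cl_L(\Gamma_\gamma).
\end{equation}

\subsection{Cuts in the plane}
A \emph{cut} of $\Gamma\subset\R^2$ is a curve $y=\vp(x)$, with
$\vp:\R\to\R$ smooth, which is in general position and meets an
$\ideal$--colored edge. We denote it by $\vp$. Once straightened by a
vertical shear, it divides $\Gamma$ into a lower part
$\Gamma^-:\emptyset\to w_\vp$ and an upper part
$\Gamma^+:w_\vp\to\emptyset$. We stack these in the opposite order:
\[
\Gamma_\vp=\Gamma^-\circ\Gamma^+:w_\vp\to w_\vp .
\]
Since $\Gamma=\Gamma^+\circ\Gamma^-$, the isotopies \eqref{E:reglue}
are a case of \eqref{E:slide}.

Transverse crossings persist under small translations. So Sard's
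theorem, applied to the function $y-\vp(x)$ on the edges, gives:
\begin{itemize}
\item[$(*)$] if a smooth curve $y=\vp(x)$ crosses an $\ideal$--colored
edge transversally at some point, then $\vp+\ve$ is a cut for almost
every sufficiently small $\ve\in\R$.
\end{itemize}
In particular cuts exist: apply $(*)$ to a non-vertical line crossing
such an edge transversally at a point $z$. If $z$ lies outside a
compact convex set, then the line and the resulting cut can be chosen
to miss that set.

\begin{lemma}\label{L:plane}
If $\mt$ is cyclic, then $\mt(F(\Gamma_\vp))$ is the same for all cuts
$\vp$ of $\Gamma\subset\R^2$.
\end{lemma}
\begin{proof}
Let $\vp,\psi$ be cuts, and suppose first that $\vp<\psi$. They divide
$\Gamma$ into three parts with values $a:\unit\to P$, $b:P\to Q$ and
$c:Q\to\unit$, where $P,Q\in\ideal$. By cyclicity,
\[
\mt(F(\Gamma_\vp))=\mt_P(acb)=\mt_Q(bac)=\mt(F(\Gamma_\psi)).
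\]

In general, let $z=(x_0,\vp(x_0))$ be a point where $\vp$ crosses an
$\ideal$--colored edge. By $(*)$ and the first case we may translate
$\psi$ slightly, and so assume $\psi(x_0)\ne\vp(x_0)$. If
$\psi(x_0)>\vp(x_0)$, choose a smooth function
$\chi\le\min(\vp,\psi)$ equal to $\vp$ near $x_0$. By $(*)$,
$\chi-\ve$ is a cut for some $\ve>0$. It lies strictly below both
$\vp$ and $\psi$:
\[
\begin{tikzpicture}[scale=0.9]
\draw (-3,-0.6)--(3,0.6) node[right]{$\vp$};
\draw (-3,0.9)--(3,-0.9) node[right]{$\psi$};
\draw[dashed,rounded corners=10pt] (-3,-0.85)--(-0.2,-0.29)--(3,-1.35)
  node[right]{$\chi-\ve$};
\draw[very thick] (-1.5,-1)--(-1.5,0.15);
\node[below] at (-1.5,-1) {\small $\ideal$};
\fill (-1.5,-0.3) circle (2pt) node[above left]{\small $z$};
\end{tikzpicture}
\]
By the first case all three cuts have the same value. If
$\psi(x_0)<\vp(x_0)$, use $\chi\ge\max(\vp,\psi)$ and $\chi+\ve$
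instead.
\end{proof}

\subsection{Cuts in the sphere}
A \emph{cut} of $\Gamma\subset S^2$ is an oriented embedded compact arc
$\gamma$ which is in general position and meets an $\ideal$--colored
edge. For example, a short arc across such an edge is a cut.

The complement of a thin neighborhood of $\gamma$ is a box. If $\gamma$
is drawn from left to right, the bottom of this box is the upper bank
of $\gamma$ and its top is the lower bank. Its left and right sides go
around the initial and final points of $\gamma$. Let $\Gamma_\gamma$ be
the part of $\Gamma$ in this box. Putting back the neighborhood of
$\gamma$ closes all strands, which gives \eqref{E:reglue}.

\begin{lemma}\label{L:sphere}
If $\mt$ has both partial trace properties, then
$\mt(F(\Gamma_\gamma))$ is the same for all cuts $\gamma$ of
$\Gamma\subset S^2$.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ be cuts, and suppose first that they are disjoint.
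Their complement is connected, so we can join the end of $\gamma$ to
the start of $\gamma'$ and obtain a cut $\delta$ which begins with
$\gamma$ and ends with $\gamma'$. The graph $\Gamma_\gamma$ is obtained
from $\Gamma_\delta$ by closing on the right the strands that cross
$\delta\setminus\gamma$. Likewise $\Gamma_{\gamma'}$ is obtained by
closing on the left those that cross $\delta\setminus\gamma'$. As
$w_\gamma$ and $w_{\gamma'}$ are admissible, (F2) and the two partial
trace properties give
\[
\mt(F(\Gamma_\gamma))=\mt(F(\Gamma_\delta))=\mt(F(\Gamma_{\gamma'})).
\]

In general, $\gamma\cup\gamma'$ meets $\Gamma$ in a finite set. A short
arc across an $\ideal$--colored edge at any other point is a cut
disjoint from both, and the first case applies twice.
\end{proof}

\section{Skeins of the disk and the sphere}\label{S:main}
For $V\in\ideal$ and $f\in\End_\cat(V)$, let $O_f$ be the right closure
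of a coupon $(V,+)\to(V,+)$ colored by $f$. For
$T\in\Skein_\ideal(\Sigma)^*$ set $\mt^T_V(f)=T([O_f])$.

\begin{theorem}\label{T:main}
For every ideal $\ideal$ of an essentially small pivotal
$\FK$--category, the map $T\mapsto\mt^T$ gives isomorphisms
\[
\Skein_\ideal(D^2)^*\cong\{\text{right m-traces on }\ideal\}
\qquad\text{and}\qquad
\Skein_\ideal(S^2)^*\cong\{\text{m-traces on }\ideal\}.
\]
With left closures in place of right closures, it gives
$\Skein_\ideal(D^2)^*\cong\{\text{left m-traces on }\ideal\}$.
\end{theorem}

\begin{proof}
We treat the two displayed isomorphisms together and write
$\cl=\cl_R$. The statement for left m-traces has the mirror image
proof, since Lemma~\ref{L:plane} uses only cyclicity.

\medskip\noindent
\textbf{Step 1.} \emph{If $w$ is admissible and $G:w\to w$, then in
$\Skein_\ideal(\Sigma)$}
\begin{equation}\label{E:close}
[\cl(G)]=[O_{F(G)}].
\end{equation}
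One of the closing strands is $\ideal$--colored, so any linear relation
in a box around $G$ is an $\ideal$--skein relation. Hence, for fixed
$w$, the class $[\cl(G)]$ depends only on $F(G)$, and does so linearly.
Put $P=F(w)\in\ideal$, and let $j:w\to(P,+)$ and $j':(P,+)\to w$ be
coupons colored by $\Id_P$. Using \eqref{E:slide} in the middle,
\[
[\cl(G)]=[\cl(j'\circ j\circ G)]=[\cl(j\circ G\circ j')]=[O_{F(G)}].
\]

\medskip\noindent
\textbf{Step 2.} \emph{The family $\mt^T$ is a right m-trace (an
m-trace if $\Sigma=S^2$), and it determines $T$.}

It is linear by Step~1, and cyclic by \eqref{E:slide} and
\eqref{E:close}. Let $V\in\ideal$ and $f\in\End_\cat(V\otimes W)$. Let
$G$ be the coupon colored by $f$ with two inputs and two outputs, and
let $G'$ be $G$ with its $W$--strand closed on the right. Then
$\cl(G)\simeq\cl(G')$, so \eqref{E:close} gives
$[O_f]=[O_{\ptr_R^W(f)}]$. This is the right partial trace property.
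In $S^2$ left and right closures are isotopic, so the mirror image
argument gives the left property too. Finally, for any cut $\gamma$ of
an admissible graph $\Gamma$, \eqref{E:reglue} and \eqref{E:close}
give
\[
T([\Gamma])=\mt^T(F(\Gamma_\gamma)).
\]
Thus the linear map $T\mapsto\mt^T$ is injective.

\medskip\noindent
\textbf{Step 3.} \emph{Let $\mt$ be a right m-trace (an m-trace if
$\Sigma=S^2$). Then $F'_\mt(\Gamma)=\mt(F(\Gamma_\gamma))$ defines a
linear form on $\Skein_\ideal(\Sigma)$.}

By Lemmas~\ref{L:plane} and~\ref{L:sphere}, this number is independent
of the cut $\gamma$. Let $(\Gamma^s)_{s\in[0,1]}$ be an isotopy. A cut
$\gamma$ of $\Gamma^{s_0}$ remains a cut of $\Gamma^s$ for $s$ near
$s_0$, and for these $s$ the graph $\Gamma^s_\gamma$ changes only by an
isotopy. By (F1) the function $s\mapsto F'_\mt(\Gamma^s)$ is locally
constant, hence constant.

Now let $\sum_ia_i\Gamma_i$ be an $\ideal$--skein relation with box
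$B$, and let $z\notin B$ be a point of an $\ideal$--colored edge. There
is a cut $\gamma$ disjoint from $B$. In the sphere, take a short arc
through $z$. In the plane, first make $B$ a convex square by an ambient
isotopy applied to all the $\Gamma_i$, and then take a line as
explained after $(*)$. Since the $\Gamma_i$ agree outside $B$, this
$\gamma$ is a cut of each of them, and the graphs $(\Gamma_i)_\gamma$
agree outside a copy of $B$. By (F3),
$\sum_ia_iF((\Gamma_i)_\gamma)=0$. Therefore
$\sum_ia_iF'_\mt(\Gamma_i)=0$.

\medskip\noindent
\textbf{Step 4.} \emph{For $\mt$ as in Step~3, $V\in\ideal$ and
$f\in\End_\cat(V)$, one has $F'_\mt(O_f)=\mt_V(f)$.}

In the sphere, cutting along a suitably oriented short arc across the
edge of $O_f$ gives back the coupon $f$. In the plane, cut $O_f$ along
a horizontal line just above the coupon. The resulting endomorphism of
$V\otimes V^*$ is
\[
(f\otimes\Id_{V^*})\circ\lcoev_V\circ\rev_V .
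\]
Closing its right strand gives the coupon $f$ on a zigzag, so its right
partial trace is $f$. The right partial trace property then gives
$F'_\mt(O_f)=\mt_V(f)$. Hence $T\mapsto\mt^T$ is surjective, with
inverse $\mt\mapsto F'_\mt$.
\end{proof}

\begin{remark}
The map $T\mapsto\mt^T$ is the one used in \cite{CGP}. Its inverse is
therefore the same too, so $F'_\mt$ is the renormalized invariant
considered there.
\end{remark}

\begin{remark}
The proof never uses that $\FK$ is a field, that hom-spaces are finite
dimensional, or that $\End_\cat(\unit)=\FK$. It applies unchanged to a
pivotal category linear over a commutative ring, as in \cite{RST}.
\end{remark}

\begin{thebibliography}{CGPV}

\bibitem[CGP]{CGP} F.~Costantino, N.~Geer, B.~Patureau-Mirand,
\emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem[CGPV]{CGPV} F.~Costantino, N.~Geer, B.~Patureau-Mirand,
A.~Virelizier, \emph{Non-compact (2+1)-TQFTs from non-semisimple
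spherical categories}, arXiv:2302.04509.

\bibitem[GKP]{GKP} N.~Geer, J.~Kujawa, B.~Patureau-Mirand,
\emph{Generalized trace and modified dimension functions on ribbon
categories}, Selecta Math. (N.S.) \textbf{17} (2011), 453--504.

\bibitem[GPV]{GPV} N.~Geer, B.~Patureau-Mirand, A.~Virelizier,
\emph{Traces on ideals in pivotal categories}, Quantum Topol.
\textbf{4} (2013), 91--124.

\bibitem[HSS]{HSS} B.~Ha\"ioun, W.~Stewart, F.~Sytilidis,
\emph{String nets for twisted pivotal categories}, arXiv:2605.28650.

\bibitem[JS]{JS} A.~Joyal, R.~Street, \emph{The geometry of tensor
calculus, I}, Adv. Math. \textbf{88} (1991), 55--112.

\bibitem[MW]{MW} L.~M\"uller, L.~Woike, \emph{Admissible skein modules
and ansular functors: a comparison}, Ann. Fac. Sci. Toulouse Math.
\textbf{35} (2026), 517--542.

\bibitem[RST]{RST} I.~Runkel, C.~Schweigert, Y.~H.~Tham,
\emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.

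\bibitem[TV]{TV} V.~Turaev, A.~Virelizier, \emph{Monoidal categories
and topological field theory}, Progress in Mathematics 322,
Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
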